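\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\FF}{\mathcal F}
\newcommand{\QQ}{\mathcal Q}
\newcommand{\EE}{\mathcal E}
\newcommand{\fraka}{\mathfrak a}
\newcommand{\dd}{\mathrm d}
\newcommand{\ee}{\mathrm e}
\newcommand{\cc}{\mathrm c}
\newcommand{\1}{\mathbf 1}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\tolaw}{\overset{\mathrm{law}}{\longrightarrow}}

\begin{document}

\title[Intermediate level sets via hypercontractivity]{Intermediate level sets of the two-dimensional\\ discrete Gaussian Free Field via hypercontractivity}
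\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Biskup and Louidor found the scaling limit of the set where the two-dimensional discrete Gaussian Free Field exceeds a fraction $\lambda\in(0,1)$ of its maximum, together with the heights and the local shape of the field there. We give a short proof of their theorem. The field is revealed on finer and finer dyadic grids, and hypercontractivity shows that the resulting martingale has geometrically decaying increments in $L^p$ for some $p>1$. The argument is the same for all $\lambda\in(0,1)$. It involves no truncation and never estimates the probability that two points are both high. We also recover the identification of the limit with Liouville Quantum Gravity.
\end{abstract}

\maketitle

\section{Introduction}

The points where a logarithmically correlated field is unusually large form a random fractal, which is closely tied to the multiplicative chaos of Kahane~\cite{Kahane} and, in the plane, to the Liouville Quantum Gravity (LQG) measures of Duplantier and Sheffield~\cite{DS}. The basic lattice example is the discrete Gaussian Free Field (DGFF) in a finite set $V\subset\Z^2$. This is the centered Gaussian process $\{h^V_x\colon x\in\Z^2\}$ with
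\begin{equation}
E\bigl(h^V_xh^V_y\bigr)=G^V(x,y),
\end{equation}
where $G^V(x,y)$ is the mean number of visits that simple random walk from $x$ pays to $y$ before leaving~$V$. Put $g:=2/\pi$. Bolthausen, Deuschel and Giacomin~\cite{BDG} proved that the maximum over a square of side $N$ is $(2\sqrt g+o(1))\log N$. Daviaud~\cite{Daviaud} then showed that $N^{2(1-\lambda^2)+o(1)}$ points lie above $\lambda$ times this height. The full scaling limit of these \emph{intermediate level sets} was obtained by Biskup and Louidor~\cite{BL}.

The proof in~\cite{BL} rests on second moments. One such calculation shows that subsequential limits are non-trivial, another that the height decouples from the position, and a third that the local shape decouples too. The limit is then singled out by a list of properties. For $\lambda\ge1/\sqrt2$ the normalized second moment diverges, and the calculations have to be redone under a barrier event. The later expositions~\cite{B-PIMS,B-local} take the same route. Junnila, Lambert and Webb~\cite{JLW} developed a general theory of thick points which reaches beyond Gaussian fields. It too uses a barrier and two-point estimates, as does Berestycki's elementary construction of the chaos itself~\cite{Berestycki}.

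Our aim is to show that, for the DGFF, none of this is needed. Apart from the Gibbs--Markov property and the asymptotics of the Green function, the proof below uses one computation with a normal density and two classical inequalities.

\section{Main results}

\subsection{The scaling limit}
We work in the setting of~\cite{BL}. Let $\mathfrak D$ consist of the non-empty bounded open sets $D\subset\R^2$ such that $D$ and $\partial D$ have finitely many connected components, those of $\partial D$ being of positive diameter. With $\dd_\infty$ the $\ell^\infty$-distance, call a sequence $D_N\subset\Z^2$ \emph{admissible} for $D$ if, for every $\delta>0$,
\begin{equation}
\label{e:adm}
\bigl\{x\colon \dd_\infty(x/N,D^\cc)>\delta\bigr\}\subseteq D_N\subseteq\bigl\{x\colon \dd_\infty(x/N,D^\cc)>1/N\bigr\}
\end{equation}
once $N$ is large. Fix $\lambda\in(0,1)$ and a centering sequence $a_N$ with
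\begin{equation}
\label{e:aN}
\frac{a_N}{g\log N}\,\underset{N\to\infty}\longrightarrow\,\beta:=\frac{2\lambda}{\sqrt g}.
\end{equation}
Writing $h:=h^{D_N}$, we record the level set in the random measure
\begin{equation}
\eta_N:=\frac1{K_N}\sum_{x\in D_N}\delta_{x/N}\otimes\delta_{h_x-a_N}\otimes\delta_{\{h_x-h_{x+z}\colon z\in\Z^2\}},
\qquad
K_N:=\frac{N^2}{\sqrt{\log N}}\,\ee^{-\frac{a_N^2}{2g\log N}}.
\end{equation}

To describe the limit, let $\fraka$ be the potential kernel of simple random walk, so that $\fraka(0)=0$ and
\begin{equation}
\label{e:a}
\fraka(z)=g\log|z|+c_0+o(1),\qquad |z|\to\infty,
\end{equation}
for a constant $c_0$. Let $\nu_\lambda$ be the Gaussian law on $\R^{\Z^2}$ with mean $\beta\fraka$ and covariance $\fraka(z)+\fraka(z')-\fraka(z-z')$. It is the law of the DGFF pinned at the origin and shifted by $\beta\fraka$. For $U\in\mathfrak D$ and $u,v\in U$, let $\Pi^U(u,\cdot)$ be the harmonic measure and set
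\begin{equation}
R^U(u,v):=g\int\Pi^U(u,\dd w)\log|w-v|,\qquad
\psi^U(u):=\ee^{\frac12\beta^2R^U(u,u)},\qquad c:=\tfrac12\,\ee^{\frac12\beta^2c_0}.
\end{equation}
The function $\psi^U$ is positive, bounded and continuous on $U$.

By a \emph{test function} we mean a bounded continuous $f(u,s,\phi)$ on $\overline D\times\R\times\R^{\Z^2}$, with the product topology, that vanishes for $s\le-b$ for some $b>0$. It determines the continuous function
\begin{equation}
\bar f(u):=\int \ee^{-\beta s}\,\dd s\,\nu_\lambda(\dd\phi)\,f(u,s,\phi),\qquad u\in\overline D.
\end{equation}
We write $\langle\mu,f\rangle$ for $\int f\,\dd\mu$. The following is the main theorem of~\cite{BL}, namely its Theorem~2.1.

\begin{theorem}
\label{t:main}
Given $\lambda\in(0,1)$ and $D\in\mathfrak D$, there is a random finite measure $Z=Z^D_\lambda$ on $\overline D$ with
\begin{equation}
\label{e:EZ}
EZ(\dd u)=c\,\psi^D(u)\1_D(u)\,\dd u,
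\end{equation}
and hence $EZ(\overline D)\in(0,\infty)$, such that for all admissible $\{D_N\}$, all $\{a_N\}$ obeying \eqref{e:aN} and all test functions $f$,
\begin{equation}
\label{e:main}
\langle\eta_N,f\rangle\,\tolaw\,\langle Z,\bar f\rangle,\qquad N\to\infty.
\end{equation}
In particular, $\eta_N$ converges in law to $Z(\dd u)\otimes\ee^{-\beta s}\dd s\otimes\nu_\lambda(\dd\phi)$ in the vague topology.
\end{theorem}

The last sentence follows from \eqref{e:main} by the standard criterion~\cite[Theorem~4.11]{Kallenberg}. Test functions need not decay in $\phi$ or as $s\to+\infty$, so we also get the size of the level set.

\begin{corollary}
\label{c:size}
The random variables $K_N^{-1}\#\{x\in D_N\colon h_x\ge a_N\}$ are uniformly integrable and converge in law to $\beta^{-1}Z(\overline D)$.
\end{corollary}

\subsection{The link with Liouville Quantum Gravity}
Equip $H^1_0(D)$ with the inner product $\frac14\int\nabla e\cdot\nabla e'$. Take an orthonormal basis $\{e_i\}$ and i.i.d.\ standard normals $\{X_i\}$. For a centered normal variable $\zeta$ write $\EE(\zeta):=\exp\{\beta\zeta-\frac12\beta^2\Var\zeta\}$, and let
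\begin{equation}
\mu_n(\dd u):=\EE\Bigl(\sum_{i\le n}X_ie_i(u)\Bigr)\1_D(u)\,\dd u.
\end{equation}
Martingale convergence~\cite{Kahane} provides a random measure $\mu_\infty$ on $D$ with $\langle\mu_n,F\rangle\to\langle\mu_\infty,F\rangle$ a.s.\ for each bounded measurable~$F$. One more paragraph of proof gives~\cite[Theorem~2.5]{BL}:

\begin{theorem}
\label{t:LQG}
The measure $Z$ has the law of the LQG measure $c\,\psi^D(u)\,\mu_\infty(\dd u)$.
\end{theorem}

\subsection{Remarks}\

\smallskip\noindent
(1) \textit{Sources of the ideas.} Bounding martingale increments in $L^p$ by the von Bahr--Esseen inequality is a standard device for branching random walks, due to Biggins~\cite{Biggins}. It has been used for continuum chaos, for instance in~\cite{APS,Guo}. Comparing a level set with its conditional mean given the coarse scales appears in~\cite{BL}, where dyadic squares and the measures $Z_k$ below serve to prove uniqueness, and in~\cite{GKS} for branching Brownian motion. Hypercontractivity for indicators of rare events is familiar as small-set expansion~\cite{OD}. The proof of Theorem~\ref{t:LQG} is the usual uniqueness argument of~\cite{DS,Berestycki}. What we have not seen before is the use of hypercontractivity in Lemma~\ref{l:hyper}, which lets the $L^p$ method act directly on the level set.

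\smallskip\noindent
(2) \textit{Several levels at once.} The filtration and the fields $\Phi_k$ below do not depend on $\lambda$. The proofs thus apply to a sum of terms $\langle\eta_N,f\rangle$ with different values of $\lambda$, and give joint convergence at finitely many levels to the LQG measures built from the same $\{X_i\}$. This is the finite-dimensional version of~\cite[Problem~2.6]{BL}.

\smallskip\noindent
(3) \textit{Scope.} The paper~\cite{BL} also characterizes the family $\{Z^D_\lambda\colon D\in\mathfrak D\}$ axiomatically and proves its conformal covariance. We neither use nor reprove these facts.

\subsection{Proof strategy}
Let $M_{N,k}$ be the conditional expectation of $\langle\eta_N,f\rangle$ given the field near the dyadic grid of mesh $2^{-k}N$. For fixed $k$, the limit of $M_{N,k}$ is a first moment problem. The product form of the limit and the law $\nu_\lambda$ both come out of this one computation (Lemma~\ref{l:one}).

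It remains to see that $M_{N,k}$ is close to $\langle\eta_N,f\rangle$, uniformly in $N$. The increment $M_{N,k+1}-M_{N,k}$ is a sum of about $4^k$ conditionally independent centered terms, and this gains a factor $2^{-2k(p-1)}$ in its $p$-th moment. By hypercontractivity, the randomness of the individual terms costs about $2^{2\lambda^2kp(p-1)}$. The gain wins if $\lambda^2p<1$, and such a $p>1$ exists exactly when $\lambda<1$.

The standard results we rely on are stated in the Appendix.

\section{The first moment}

From now on $N$ is large, and $C$ is a constant that may depend on $D$, $\lambda$, $f$ and the sequences $a_N$ and $D_N$. Neither $C$ nor the threshold for $N$ in our bounds depends on the position or on the scale index $k$. Put
\begin{equation}
\theta_N:=K_N/N^2=N^{-2\lambda^2+o(1)}.
\end{equation}
Given a test function $f$, a configuration $\omega\in\R^{\Z^2}$ and $u\in D$, write $x:=\lfloor Nu\rfloor$ and define
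\begin{equation}
T_N(u;\omega):=\theta_N^{-1}\,\1_{\{x\in D_N\}}\,f\bigl(x/N,\ \omega_x-a_N,\ \omega_x-\omega_{x+\cdot}\bigr),\qquad T_N(u):=T_N(u;h).
\end{equation}
By \eqref{e:adm}, the cell $\{u\colon\lfloor Nu\rfloor=x\}$ lies in $D$ for each $x\in D_N$. Hence
\begin{equation}
\label{e:int}
\langle\eta_N,f\rangle=\int_DT_N(u)\,\dd u.
\end{equation}
Since $\Var h_x\le g\log N+C$ by \eqref{e:Gbounds}, the Gaussian tail bound gives, for all $x\in D_N$,
\begin{equation}
\label{e:tail}
P(h_x\ge a_N-b)\le\frac{\sqrt{g\log N+C}}{a_N-b}\exp\Bigl\{-\frac{(a_N-b)^2}{2(g\log N+C)}\Bigr\}\le C\theta_N .
\end{equation}
The next lemma allows for a subdomain and a background field, so that it also covers conditional expectations.

\begin{lemma}
\label{l:one}
Let $U\in\mathfrak D$ be a subset of $D$ and let $\{U_N\}$ be admissible for $U$. Fix $u\in U$ and $t\in\R$. If $\varphi^N\in\R^{\Z^2}$ are deterministic and $\varphi^N_{\lfloor Nu\rfloor+z}\to t$ for each $z\in\Z^2$, then
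\begin{equation}
E\,T_N\bigl(u;h^{U_N}+\varphi^N\bigr)\,\underset{N\to\infty}\longrightarrow\,c\,\psi^U(u)\,\ee^{\beta t}\,\bar f(u).
\end{equation}
\end{lemma}

\begin{proof}
Write $\omega:=h^{U_N}+\varphi^N$, $x:=\lfloor Nu\rfloor$ and $t_N:=\varphi^N_x$. By Lemma~\ref{l:green},
\[
\sigma^2:=\Var\omega_x=g\log N+c_0+R^U(u,u)+o(1),
\]
and so $a_N/\sigma^2\to\beta$. The density of $\omega_x-a_N$ at $s$, divided by $\theta_N$, equals
\[
\sqrt{\frac{\log N}{2\pi\sigma^2}}\,\exp\Bigl\{\frac{a_N^2(\sigma^2-g\log N)}{2\sigma^2g\log N}-\frac{a_N}{\sigma^2}(s-t_N)-\frac{(s-t_N)^2}{2\sigma^2}\Bigr\}.
\]
As $2\pi g=4$, this tends to $c\,\psi^U(u)\,\ee^{\beta t-\beta s}$. It is also $O(\ee^{-\beta s/2})$, uniformly in large $N$ and $s\ge-b$.

The increments $\nabla_z:=\omega_x-\omega_{x+z}$ have mean $o(1)$ and, by Lemma~\ref{l:green} again,
\[
\Cov(\nabla_z,\omega_x)\to\fraka(z),\qquad \Cov(\nabla_z,\nabla_{z'})\to\fraka(z)+\fraka(z')-\fraka(z-z').
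\]
Conditioning on $\omega_x=a_N+s$ shifts the mean of $\nabla_z$ by $\Cov(\nabla_z,\omega_x)(a_N+s-t_N)/\sigma^2$, which tends to $\beta\fraka(z)$. It changes each covariance by $O(\sigma^{-2})=o(1)$. Thus, for every $s$, the conditional law of $\nabla$ tends weakly to $\nu_\lambda$. Now integrate over $s\ge-b$ and use dominated convergence.
\end{proof}

Take $U:=D$ and $\varphi^N:=0$. Since $E|T_N(u)|\le C$ by \eqref{e:tail}, bounded convergence in \eqref{e:int} yields, for every test function $f$,
\begin{equation}
\label{e:mean}
E\langle\eta_N,f\rangle\,\underset{N\to\infty}\longrightarrow\,c\int_D\psi^D(u)\bar f(u)\,\dd u .
\end{equation}

\section{The dyadic martingale}

Call a test function $f$ \emph{local} if it vanishes for $u$ outside a compact subset of $D$ and depends on $\phi$ only through its values in $\Lambda_r:=[-r,r]^2\cap\Z^2$, for some $r\ge1$. Such an $f$ is fixed throughout this section.

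\subsection{The filtration}
A \emph{$k$-square} is an open square of the form $2^{-k}(z+(0,1)^2)$ with $z\in\Z^2$. Choose $k_0\ge0$ and a finite union $S\subset D$ of closures of $k_0$-squares whose interior contains the above compact set. For large $N$, the function $T_N$ vanishes off $S$, and $\lfloor Nu\rfloor\in D_N$ for all $u\in S$.

For $k\ge k_0$ let $\QQ_k$ be the set of $k$-squares contained in $S$. Define
\begin{equation}
Q_N:=\Bigl\{y\in\Z^2\colon\dd_\infty(y/N,Q^\cc)>\frac{r+1}N\Bigr\},\qquad
V_k:=\bigcup_{Q\in\QQ_k}Q_N,\qquad \FF_k:=\sigma(h_y\colon y\notin V_k),
\end{equation}
and note that $\{Q_N\}$ is admissible for $Q$. The sets $V_k\subseteq D_N$ decrease with $k$ and are empty once $2^k\ge N$. Therefore
\begin{equation}
M_{N,k}:=\int_ST_{N,k}(u)\,\dd u,\qquad\text{where}\quad T_{N,k}(u):=E\bigl(T_N(u)\,\big|\,\FF_k\bigr),
\end{equation}
is a martingale in $k$ that equals $\langle\eta_N,f\rangle$ for all large $k$.

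The margin $r+1$ has two effects. No edge joins $Q_N$ to $Q_N'$ for distinct $Q,Q'\in\QQ_k$, so by the Gibbs--Markov property the restrictions $h|_{Q_N}$ are conditionally independent given $\FF_k$. Moreover, for $u\in Q$ the set $\lfloor Nu\rfloor+\Lambda_r$ misses every such $Q_N'$, so $T_N(u)$ is determined by $\FF_k$ and $h|_{Q_N}$. Since $\FF_{k+1}$ is generated by $\FF_k$ and the restrictions $h|_{Q_N\smallsetminus V_{k+1}}$, it follows that $T_{N,k+1}(u)$ is also determined by $\FF_k$ and $h|_{Q_N}$. Consequently, the variables
\begin{equation}
\label{e:Delta}
\Delta_Q:=\int_Q\bigl(T_{N,k+1}(u)-T_{N,k}(u)\bigr)\,\dd u,\qquad Q\in\QQ_k,
\end{equation}
are independent and centered conditionally on $\FF_k$. Their sum is $M_{N,k+1}-M_{N,k}$.

\subsection{Decay of the increments}
As $\lambda<1$, we can fix $\kappa\in(2\lambda^2,2)$ and then $p\in(1,\frac32)$ with $\kappa p<2$. For large $N$ we then have
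\begin{equation}
\label{e:par}
\theta_N\ge N^{-\kappa}\qquad\text{and}\qquad \gamma:=\kappa p(p-1)<2(p-1)<1.
\end{equation}
The key estimate is as follows.

\begin{lemma}
\label{l:hyper}
For all $k\ge k_0$,
\begin{equation}
\label{e:Lp}
\int_SE\,|T_{N,k}(u)|^p\,\dd u\le C\,2^{\gamma k}.
\end{equation}
\end{lemma}

\begin{proof}
Let $u\in Q\in\QQ_k$, and put $x:=\lfloor Nu\rfloor$ and $d:=\dd_\infty(u,Q^\cc)\le1$. By the Gibbs--Markov property, $h_x$ is the sum of $E(h_x|\FF_k)$ and a normal variable independent of $\FF_k$. The first summand carries the fraction
\[
\rho^2:=1-\frac{G^{V_k}(x,x)}{G^{D_N}(x,x)}
\]
of the variance. We have $G^{V_k}(x,x)\ge g\log(Nd)-C$. Indeed, this is trivial if $Nd<2(r+2)$, and otherwise it follows from \eqref{e:Gbounds} because $\dd_\infty(x,V_k^\cc)\ge Nd-r-2\ge Nd/2$. Together with $G^{D_N}(x,x)\le g\log N+C$, this gives
\[
\rho^2\le\frac{\log(1/d)+C}{\log N},\qquad\text{and so}\qquad N^{\rho^2}\le C/d.
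\]
Now $|T_N(u)|\le C\theta_N^{-1}\1_{\{h_x\ge a_N-b\}}$. Apply hypercontractivity \eqref{e:nelson} with $q:=1+(p-1)\rho^2$, and then \eqref{e:tail} and \eqref{e:par}:
\[
\|T_{N,k}(u)\|_p\le C\,\theta_N^{-1}P(h_x\ge a_N-b)^{1/q}\le C\,\theta_N^{-(1-1/q)}\le C N^{\kappa(q-1)}\le C\,d^{-\kappa(p-1)}.
\]
Thus $E|T_{N,k}(u)|^p\le Cd^{-\gamma}$. Since $\gamma<1$, the average of $d^{-\gamma}$ over $u\in Q$ is at most $C2^{\gamma k}$.
\end{proof}

\begin{proposition}
\label{p:tail}
There is $\epsilon>0$ such that, for all $k\ge k_0$,
\begin{equation}
\bigl\|\langle\eta_N,f\rangle-M_{N,k}\bigr\|_p\le C\,2^{-\epsilon k}\qquad\text{and}\qquad \bigl\|\langle\eta_N,f\rangle\bigr\|_p\le C.
\end{equation}
\end{proposition}

\begin{proof}
Apply the von Bahr--Esseen inequality \eqref{e:vBE} to the variables \eqref{e:Delta}, conditionally on $\FF_k$. H\"older's inequality on each square, whose area is $4^{-k}$, and Lemma~\ref{l:hyper} then give
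\begin{align*}
E|M_{N,k+1}-M_{N,k}|^p\le2\sum_{Q\in\QQ_k}E|\Delta_Q|^p
&\le2\cdot4^{-k(p-1)}\int_SE|T_{N,k+1}(u)-T_{N,k}(u)|^p\,\dd u\\
&\le C\,2^{-k(2(p-1)-\gamma)}.
\end{align*}
By \eqref{e:par} the right-hand side decays geometrically. Take $p$-th roots and sum over the scales to get the first bound. The second follows because $\|M_{N,k_0}\|_p\le C$ by \eqref{e:Lp}.
\end{proof}

\subsection{The limit at a fixed scale}
Let $D^k$ be the union of the $k$-squares whose closures lie in~$D$. Take two such squares $Q,Q'$, points $u\in Q$ and $v\in Q'$, and put $x:=\lfloor Nu\rfloor+z$ and $y:=\lfloor Nv\rfloor+z'$ with $z,z'\in\Z^2$ fixed. By Lemma~\ref{l:green} and \eqref{e:a},
\begin{equation}
\label{e:Ck}
G^{D_N}(x,y)-\1_{\{Q=Q'\}}G^{Q_N}(x,y)\,\underset{N\to\infty}\longrightarrow\,C_k(u,v):=
\begin{cases}
R^D(u,v)-R^Q(u,v),&Q=Q',\\
R^D(u,v)-g\log|u-v|,&Q\ne Q'.
\end{cases}
\end{equation}
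The left-hand side is a covariance by the Gibbs--Markov property. So $C_k$ is a continuous covariance kernel on $D^k$. Let $\Phi_k$ be a jointly measurable centered Gaussian field with this covariance, and set
\begin{equation}
\label{e:Zk}
Z_k(\dd u):=c\,\psi^D(u)\,\EE\bigl(\Phi_k(u)\bigr)\1_{D^k}(u)\,\dd u .
\end{equation}
On a square $Q$ the density of $Z_k$ equals $c\,\psi^Q\ee^{\beta\Phi_k}$. The law of $Z_k$ depends only on $k$, $\lambda$ and~$D$.

\begin{proposition}
\label{p:fixed}
For each $k\ge k_0$ we have $M_{N,k}\tolaw\langle Z_k,\bar f\rangle$ as $N\to\infty$.
\end{proposition}

\begin{proof}
For $u\in Q\in\QQ_k$ put $T_{\infty,k}(u):=c\,\psi^Q(u)\ee^{\beta\Phi_k(u)}\bar f(u)$, so that $\langle Z_k,\bar f\rangle=\int_ST_{\infty,k}$. Fix $u_1,\dots,u_m$ in the union of the squares of $\QQ_k$, and let $\varphi:=E(h|\FF_k)$. Its covariance is $G^{D_N}-G^{V_k}$, so \eqref{e:Ck} shows that
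\[
\bigl(\varphi_{\lfloor Nu_i\rfloor+z}\bigr)_{i\le m,\,z\in\Lambda_r}\,\tolaw\,\bigl(\Phi_k(u_i)\bigr)_{i\le m,\,z\in\Lambda_r}.
\]
By Skorokhod's representation we may assume that this convergence is almost sure. If $u_i\in Q$ and $N$ is large, the Gibbs--Markov property identifies $T_{N,k}(u_i)$ with the mean of $T_N(u_i;h^{Q_N}+\varphi)$ over $h^{Q_N}$ alone. Only the values of $\varphi$ on $\lfloor Nu_i\rfloor+\Lambda_r$ enter here. Lemma~\ref{l:one} with $U:=Q$ therefore yields
\begin{equation}
\label{e:fdd}
\bigl(T_{N,k}(u_i)\bigr)_{i\le m}\,\tolaw\,\bigl(T_{\infty,k}(u_i)\bigr)_{i\le m}.
\end{equation}

We pass to the integrals by sampling. Let $\xi_1,\xi_2,\dots$ be i.i.d.\ uniform points of $S$, independent of the fields. With $|S|$ the area of $S$, put
\[
I_{N,m}:=\frac{|S|}m\sum_{i\le m}T_{N,k}(\xi_i),\qquad N\le\infty.
\]
Conditioning on the $\xi_i$ and using \eqref{e:fdd}, we get $I_{N,m}\tolaw I_{\infty,m}$ for each $m$. The bound \eqref{e:Lp} extends to $N=\infty$ by Fatou's lemma. Hence \eqref{e:vBE}, applied conditionally on the field, gives
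\[
E\Bigl|I_{N,m}-\int_ST_{N,k}\Bigr|^p\le C\,2^{\gamma k}\,m^{1-p}
\]
for all large $N$, including $N=\infty$. Let $m\to\infty$ and apply the approximation principle~\eqref{e:approx}.
\end{proof}

\section{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{t:main}]
By \eqref{e:Zk} we have $EZ_k(\overline D)\le c\int_D\psi^D<\infty$. As $\overline D$ is compact, a subsequence of $\{Z_k\}$ converges in law, in the weak topology, to a random finite measure $Z$ on~$\overline D$. Its choice does not involve $f$, $a_N$ or $D_N$. Fatou's lemma gives
\begin{equation}
\label{e:dom}
EZ(\dd u)\le c\,\psi^D(u)\1_D(u)\,\dd u.
\end{equation}
For local $f$, the limit \eqref{e:main} now follows from Propositions~\ref{p:tail} and~\ref{p:fixed} and from \eqref{e:approx}, with $k$ running through the subsequence. Since $\langle\eta_N,f\rangle$ is bounded in $L^p$, its mean converges too, and \eqref{e:mean} shows that $E\langle Z,\bar f\rangle=c\int_D\psi^D\bar f$. Every $F\in C_c(D)$ equals $\bar f$ for some local $f$. Together with \eqref{e:dom}, this proves \eqref{e:EZ}.

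For a general test function $f$, pick $\chi_r\in C_c(D)$ with $0\le\chi_r\uparrow\1_D$. The functions $f_r(u,s,\phi):=\chi_r(u)f(u,s,\phi\1_{\Lambda_r})$ are local and tend to $f$ pointwise for $u\in D$. By \eqref{e:mean} for the test function $|f-f_r|$, and by \eqref{e:dom}, both
\[
\limsup_{N\to\infty}E\bigl|\langle\eta_N,f-f_r\rangle\bigr|\qquad\text{and}\qquad E\bigl|\langle Z,\bar f-\bar f_r\rangle\bigr|
\]
are at most $c\int_D\psi^D\,\overline{|f-f_r|}$. This tends to zero as $r\to\infty$ by dominated convergence, and \eqref{e:approx} completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:size}]
Choose continuous functions $f_m^\pm$ of $s$ alone with
\[
\1_{[1/m,\infty)}\le f_m^-\le\1_{[0,\infty)}\le f_m^+\le\1_{[-1/m,\infty)}.
\]
The variables in question lie between $\langle\eta_N,f_m^-\rangle$ and $\langle\eta_N,f_m^+\rangle$. Letting $N\to\infty$ and then $m\to\infty$ in \eqref{e:main} and \eqref{e:mean}, we see that they converge in law to $\beta^{-1}Z(\overline D)$ and that their means converge to its mean. For non-negative variables this implies uniform integrability.
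\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:LQG}]
We use the Markov property of the continuum field (see~\cite{Sheffield}) in the following form. Let $L_k$ be the union of the boundaries of all $k$-squares. Let $P_k$ be the orthogonal projection in $H^1_0(D)$ onto the complement of $H^1_0(D\smallsetminus L_k)$. These projections increase with $k$. On each square $Q$ of $D^k$, the function $P_ke$ is harmonic and $e-P_ke$ restricts to an element of $H^1_0(Q)$. The fields $\Phi_k$ can be realized together as
\[
\Phi_k(u)=\sum_{i\ge1}X_i\,(P_ke_i)(u),
\]
and then $\Phi_{k+1}(u)-\Phi_k(u)$ is independent of $\{\Phi_j\colon j\le k\}$.

Take $F\in C_c(D)$ and write it as $\bar f$ with $f$ local. Then $Y_k:=\langle Z_k,F\rangle$, $k\ge k_0$, is a martingale. It is bounded in $L^p$ by Propositions~\ref{p:tail} and~\ref{p:fixed} and Fatou's lemma. So it converges in $L^1$ to a function $Y$ of $\{X_i\}$, which has the law of $\langle Z,F\rangle$. We have
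\[
E(Y_k\,|\,X_1,\dots,X_n)=c\int_S\psi^D(u)F(u)\,\EE\Bigl(\sum_{i\le n}X_i\,(P_ke_i)(u)\Bigr)\dd u .
\]
The Poincar\'e inequality on each square gives $\|e_i-P_ke_i\|_{L^2(S)}\le C2^{-k}$. Hence, as $k\to\infty$, the factor $\EE(\cdots)$ tends to the density of $\mu_n$ in $\dd u\otimes P$-measure. All of these densities have mean one, so the convergence holds in $L^1(\dd u\otimes P)$ by Scheff\'e's lemma. Thus
\[
E(Y\,|\,X_1,\dots,X_n)=\langle\mu_n,c\,\psi^DF\rangle.
\]
Letting $n\to\infty$ gives $Y=\langle\mu_\infty,c\,\psi^DF\rangle$ a.s. Since $Z(\partial D)=0$ a.s.\ by \eqref{e:EZ}, this identifies the law of~$Z$.
\end{proof}

\appendix
\section{Standard tools}

\noindent\textit{Hypercontractivity} (Nelson~\cite{Nelson}). Let $X=Y+Y'$ be a non-degenerate sum of independent centered normal variables, and put $\rho^2:=\Var Y/\Var X$. For every bounded Borel function $F$ and every $p\ge1$,
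\begin{equation}
\label{e:nelson}
\bigl\|E\bigl(F(X)\,\big|\,Y\bigr)\bigr\|_p\le\|F(X)\|_q,\qquad q:=1+(p-1)\rho^2 .
\end{equation}

\smallskip\noindent\textit{The von Bahr--Esseen inequality}~\cite{vBE}. For independent centered $W_1,\dots,W_n$ and $p\in[1,2]$,
\begin{equation}
\label{e:vBE}
E\Bigl|\sum_iW_i\Bigr|^p\le2\sum_iE|W_i|^p .
\end{equation}

\smallskip\noindent\textit{The approximation principle}~\cite[Theorem~3.2]{Billingsley}. Suppose that $W_{N,m}\tolaw W'_m$ as $N\to\infty$ for each $m$, and that $W'_m\tolaw W$ as $m\to\infty$. Then
\begin{equation}
\label{e:approx}
\lim_{m\to\infty}\limsup_{N\to\infty}E|W_N-W_{N,m}|=0\quad\Longrightarrow\quad W_N\tolaw W .
\end{equation}

\smallskip\noindent\textit{The Gibbs--Markov property}~\cite[Lemma~3.1]{B-PIMS}. For finite $V\subseteq V'\subset\Z^2$ let $\FF:=\sigma(h^{V'}_y\colon y\notin V)$ and $\varphi:=E(h^{V'}|\FF)$. Then $h^{V'}-\varphi$ is a DGFF in $V$ independent of $\FF$, and $\varphi$ is a centered Gaussian field with covariance $G^{V'}-G^V$. If $V$ is a union of disjoint sets with no edges between them, the restrictions of $h^V$ to these sets are independent DGFFs.

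\smallskip\noindent\textit{The Green function.} Let $H^V(x,\cdot)$ be the exit distribution from a finite set $V$ of the walk started at $x$. Besides \eqref{e:a}, we use two facts from~\cite[Section~1.3]{B-PIMS}. The first is the identity
\begin{equation}
\label{e:Grep}
G^V(x,y)+\fraka(x-y)=\sum_wH^V(x,w)\,\fraka(w-y),\qquad x,y\in V.
\end{equation}
With \eqref{e:a}, it implies that, for an absolute constant $C$,
\begin{equation}
\label{e:Gbounds}
g\log\dd_\infty(x,V^\cc)-C\le G^V(x,x)\le g\log(1+\diam V)+C,\qquad x\in V.
\end{equation}
The second is a consequence of Donsker's theorem, proved in the appendix of~\cite{BL2}. If $\{U_N\}$ is admissible for $U\in\mathfrak D$ and $u\in U$, then
\begin{equation}
\label{e:harm}
\sum_wH^{U_N}\bigl(\lfloor Nu\rfloor,w\bigr)\,\delta_{w/N}\,\underset{N\to\infty}\longrightarrow\,\Pi^U(u,\cdot)\qquad\text{weakly}.
\end{equation}

\begin{lemma}
\label{l:green}
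Let $\{U_N\}$ be admissible for $U\in\mathfrak D$. Fix $u,v\in U$, possibly equal, and $z,z'\in\Z^2$. Then $x:=\lfloor Nu\rfloor+z$ and $y:=\lfloor Nv\rfloor+z'$ obey
\[
G^{U_N}(x,y)=g\log N+c_0-\fraka(x-y)+R^U(u,v)+o(1),\qquad N\to\infty.
\]
\end{lemma}

\begin{proof}
By \eqref{e:adm}, the exit points $w$ in \eqref{e:Grep} are at distance of order $N$ from $x$ and $y$. By \eqref{e:a}, a bounded shift of $y$ thus changes the right-hand side of \eqref{e:Grep} by $o(1)$. The left-hand side is symmetric, so the same is true for $x$, and we may take $z=z'=0$. The right-hand side is then
\[
g\log N+c_0+g\sum_wH^{U_N}(x,w)\log|w/N-v|+o(1),
\]
and \eqref{e:harm} gives the claim.
\end{proof}

\end{document}
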